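# $W\gamma$ production with photon fragmentation at NNLO matched to a parton shower

Claude

*Autonomous unpublished manuscript*

**Abstract.** We formulate an event generator for $pp\to\ell\nu\gamma+X$ that matches the next-to-next-to-leading order (NNLO) QCD cross section to a parton shower and includes the $\overline{\rm MS}$ photon fragmentation functions. Existing NNLO generators omit fragmentation and need a smooth isolation cone. Those that include fragmentation model it with a QED shower and stop at NLO. Assuming collinear factorization and standard infrared power counting, we prove that our generator is NNLO accurate for fixed-cone, smooth-cone or hybrid isolation, and for non-isolated photons. This holds whether the fragmentation functions are counted as $O(\alpha)$ or as $O(\alpha/\alpha_s)$. No isolation is imposed at generation level. The work is analytic, and no numerical implementation is presented.

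## 1 Introduction

The production of a $W$ boson with a photon tests the $WW\gamma$ vertex and is measured differentially at the LHC [1]. Experiments select the photon by limiting the hadronic energy in a fixed cone around it. This admits photons collinear to a parton, so the prediction involves the non-perturbative fragmentation functions $D_c$ of partons into photons. Smooth-cone isolation [2] and its hybrid variant remove this contribution, but they cannot be realized in a detector.

At fixed order, $W\gamma$ production is known at NLO with fragmentation [3] and at NNLO without it [4]. Fragmentation has since been included in NNLO subtraction [5] and applied to single-photon [6] and diphoton [7] production. For diphotons, replacing hybrid by fixed-cone isolation lowers the NNLO result by 1–3% at high mass and by up to 20% at low mass [7]. NNLO cross sections for identified hadrons, also in association with a vector boson, are available too [8].

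Event generators have not reached this level. Barzè et al. [9] matched $W\gamma$ production at NLO to a QCD+QED shower, which supplies the fragmentation photons. Related schemes are given in refs. [10], and the fragmentation functions implied by such a shower are studied in ref. [11]. NNLO matching to a parton shower (NNLO+PS) has been achieved for $W\gamma$ [12], $Z\gamma$ [13] and $\gamma\gamma$ [14] production, but only for direct photons with smooth-cone or hybrid isolation.

The aim of this work is an NNLO+PS scheme that includes fragmentation, and hence applies to the isolation used in experiments. To our knowledge it is the first. Its master formula is eq. (2.15), and its accuracy is proved in Sect. 2.6.

The basic idea is to treat the photon as a third beam. The function $D_c$ plays the role of a parton distribution function (PDF), and the unresolved hadronic momentum along the photon plays the role of the beam remnant. Three problems arise:

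- The direct contribution sits at the endpoint $z=1$ of the fragmentation contribution, and soft gluons must not mix the two. We use a clustering whose radius around the photon shrinks with the enclosed energy.
- If $D_c=O(\alpha)$, the probability of resolving a collinear photon is of order $\alpha/D_c=O(1)$. The usual ratio of real to Born cross sections is then not a small parameter. Our matching never divides by $D_c$.
- A leading-order shower cannot reproduce the $O(\alpha\alpha_s)$ evolution of $D_c$. We evaluate $D_c$ at the resolution scale inside exactly unitary weights, so that the shower does not have to.

Several ingredients are borrowed. Dividing out a Sudakov factor and differentiating a cumulant come from MiNLO and MiNNLO$_{\rm PS}$ [15, 16]. Fixing missing terms by unitarity comes from refs. [17], and the expansion in nested projections from projection-to-Born subtraction [18]. The clustering combines the $k_T$ algorithm [19], the POWHEG recoil [20], and the ideas behind smooth [2] and democratic [21] isolation. The new elements are the treatment of the photon leg and the resulting accuracy theorem.

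Section 2 constructs the generator and proves its accuracy. Section 3 derives its logarithmic structure and compares it with the narrow-cone cross section and with ref. [9]. Section 4 concludes.

## 2 Theoretical framework

### 2.1 Direct and fragmentation contributions

We work with massless quarks, at first order in the coupling $\alpha$ of the observed photon. Powers of $\alpha_s$ are counted relative to inclusive $W$ production. At lowest order

$$
\frac{\partial D_c(z,\mu^2)}{\partial\ln\mu^2}=\frac{\alpha e_c^2}{2\pi}P(z)+\frac{\alpha_s}{2\pi}\sum_{c'}\int_z^1\frac{dy}{y}P_{c'c}(y)\,D_{c'}\!\left(\frac zy,\mu^2\right),\qquad P(z)=\frac{1+(1-z)^2}{z}.
\tag{2.1}
$$

Higher-order kernels are understood where the fixed-order calculation requires them.

Two power countings are in use, and we treat them together. We assign each term a *degree*,

$$
\deg(\alpha\,\alpha_s^j)=j,\qquad \deg(D\,\alpha_s^j)=j-\kappa,\qquad \kappa\in\{0,1\}.
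\tag{2.2}
$$

The choice $\kappa=0$ counts $D$ as $O(\alpha)$, as in refs. [6, 7]. The choice $\kappa=1$ counts it as $O(\alpha/\alpha_s)$. In both cases a change of $\mu$ never lowers the degree.

Let $\sigma_N[O]$ be the fixed-order prediction for an observable $O$, truncated at degree $N$. NNLO means $N=2$. It contains the direct terms through $\alpha\alpha_s^2$, and $W+c$ production convolved with $D_c$ at NLO ($\kappa=0$) or NNLO ($\kappa=1$). It is the input of our construction.

We describe a final state by

$$
\Phi_n=(p_\ell,\,p_\nu,\,p_\gamma;\ \zeta;\ k_1,\dots,k_n),\qquad \zeta=\frac{1-z}{z}\ge0 .
\tag{2.3}
$$

The $k_i$ are parton momenta, and $\zeta p_\gamma$ is the momentum of the *remnant* collinear to the photon. A direct event has $\zeta=0$. In a fragmentation event the parent parton $c$ has momentum $(1+\zeta)p_\gamma$ and is not counted among the $k_i$. The total momentum fixes the incoming momentum fractions. Flavours are summed over.

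As in ref. [9], we remove the Born-level QED singularities with a loose generation cut. We include in $\sigma_N$ a smooth function of $p_{T\gamma}$ and $p_\ell\cdot p_\gamma$ that vanishes when either is small and equals one in the fiducial region. This changes no fiducial fixed-order prediction and places no condition on the partons.

We use two standard properties of perturbative QCD, and do not prove them.

**(A1) Factorization** [22]. The functional $\sigma_N[O]$ is finite if $O$ is insensitive to soft partons, to partons collinear to a beam, and to collinear splittings, including those between the remnant and a parton. Its $\mu$ dependence has degree greater than $N$.

**(A2) Infrared power counting.** Soft and collinear singularities are at most logarithmic, with power-suppressed corrections. Integrating over unresolved radiation at fixed resolved kinematics gives an integrable function wherever the tree-level cross section is smooth. The functions $D_c(z)$ are smooth for $z<1$ and grow at most logarithmically as $z\to1$.

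### 2.2 Clustering of events with an identified photon

For a state $\Phi_n$ with $n\ge1$ we define the distances

$$
d_{iB}=k_{Ti}^2,\qquad d_{ij}=\min(k_{Ti}^2,k_{Tj}^2)\,\Delta R_{ij}^2,\qquad d_{i\gamma}=\frac{k_{Ti}^2\,\Delta R_{i\gamma}^2}{R_i^2},\qquad R_i=\min\!\left(1,\ \zeta+\frac{k_{Ti}}{p_{T\gamma}}\right),
\tag{2.4}
$$

where $\Delta R^2=\Delta\eta^2+\Delta\phi^2$. The parent $\Phi_{n-1}=\pi\Phi_n$ is obtained as follows.

1. Find the smallest distance and call it $t_n$. Let $k$ be the parton $i$ that it involves. For $d_{ij}$, take the parton with the smaller $k_T$.
2. Remove $k$. For $d_{iB}$ add nothing. Otherwise let $p$ be $k_j$ or $p_\gamma$, and add $\lambda p$ to parton $j$ or to the remnant, respectively, with
$$\lambda=\frac{k_T}{p_T}\,e^{-|\eta_k-\eta_p|}.\tag{2.5}$$
3. Restore transverse momentum balance as in ref. [20]. Boost the whole final state to zero rapidity, boost it transversely to rest, and undo the first boost.

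We write $\Pi_n$ for the map that repeats these steps until $n$ partons remain.

**Lemma.**

(i) The parent is a physical state. All invariants of $p_\ell,p_\nu,p_\gamma$ are unchanged, including the masses of both $W$ propagators.

(ii) If $\Phi$ approaches a soft or collinear limit $\Phi'$ with $n$ resolved partons, then $\Pi_n\Phi\to\Phi'$.

(iii) At each order, the weight of the events whose projection has $0<\zeta<\zeta_0$ vanishes as a power of $\zeta_0$.

*Proof.* (i) Equation (2.5) gives $\lambda p^\pm\le k^\pm$, so step 2 does not increase the light-cone components of the total momentum. Step 3 multiplies both by $M/M_T\le1$, where $M$ and $M_T$ are the mass and transverse mass of the remaining system. The incoming momentum fractions therefore do not increase. The leptons and the photon undergo a common Lorentz transformation.

(ii) Step 2 leaves a transverse imbalance $\vec q$. For a beam step, $|\vec q\,|=\sqrt{t_n}$. Otherwise

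$$
|\vec q\,|=k_T\left|1-e^{-|\Delta\eta|+i\Delta\phi}\right|\le k_T\,\Delta R\le\sqrt{t_n},
$$

since $|1-e^w|\le|w|$ for ${\rm Re}\,w\le0$. The transverse boost has velocity $|\vec q\,|/M_T\le\sqrt{t_n}/p_{T\gamma}$. It changes the transverse momentum of a massless particle with rest-frame momentum $(E^*,\vec p^{\,*})$ by

$$
\frac{|\vec q\,|}{M}\left|E^*+\frac{\vec p^{\,*}\cdot\vec q}{M_T+M}\right|\le\frac{2E^*}{M}\,|\vec q\,|\le\sqrt{t_n},
\tag{2.6}
$$

because $E^*\le M/2$.

As long as an unresolved parton or pair remains, some distance tends to zero. Distances between resolved objects stay finite, since $d_{i\gamma}\ge k_{Ti}^2\Delta R_{i\gamma}^2$. The unresolved steps thus come first, and their boosts tend to the identity.

There are two kinds of such steps. If $k_T\to0$, the parton disappears without changing any resolved momentum. If $k_T$ stays finite, then $\Delta R\to0$ and $\lambda p\to k$, so collinear momenta are added. By eq. (2.6), a parton with vanishing $k_T$ keeps a vanishing $k_T$ under the boosts. The sequence therefore ends at $\Phi'$.

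(iii) Clustering never decreases $\zeta$. If the event itself has a remnant, then $1-z<\zeta_0$, and the claim follows from (A2).

Otherwise some parton was given to the photon. This requires $d_{i\gamma}\le d_{iB}$, that is, $\Delta R\le R_i\le1$. Equation (2.5) then gives $k_T/p_{T\gamma}\le e\lambda$, and so $\Delta R\le e(\zeta+\lambda)<e\zeta_0$. Earlier steps only scale momenta up and apply boosts, which are bounded because $M^2\ge2p_\ell\cdot p_\gamma$. The event therefore contains a parton with energy fraction $O(\zeta_0)$ at an angle $O(\zeta_0)$ from the photon.

If this parton does not radiate the photon, the matrix element is regular in that direction, and the solid angle gives a factor $\zeta_0^2$. If it does, it is a soft quark. Since $P(z)$ is finite at $z=1$, the $z$ integral then gives a factor $\zeta_0$. By (ii) and (A2), loops and further unresolved partons add only logarithms. ∎

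The shrinking radius is needed for (iii). With a fixed radius, wide-angle soft gluons would turn direct events into a non-integrable distribution $d\zeta/\zeta$.

### 2.3 NNLO weights

Choose a hard scale on the Born state, for example $Q^2=M_W^2+p_{T\gamma}^2$ evaluated on $\Pi_0\Phi$. Define

$$
\tau_0=Q^2,\qquad \tau_n=\min(\tau_{n-1},t_n),
$$

where $\tau_{n-1}$ refers to the parent.

The inclusive weights $\bar B_n$ are defined by $\sigma_N[u\circ\Pi_n]=\int d\Phi_n\,\bar B_n\,u$. Here $u$ is any test function that vanishes near $t_n=0$ (for $n\ge1$), and $u\circ\Pi_n=0$ on states with fewer than $n$ partons. The weights exist by part (ii) of the Lemma and (A1). By part (iii) and (A2), each is a finite term at $\zeta=0$ plus an integrable density at $\zeta>0$. The measure $d\Phi_n$ covers both.

For $N=2$, the weights $\bar B_0$, $\bar B_1$ and $\bar B_2$ are NNLO, NLO and tree-level quantities. Each is $\mu$ independent up to terms of degree greater than $N$.

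Let $\delta O=O-O\circ\pi$. An event with $m$ partons satisfies $O=O\circ\Pi_0+\sum_{n=1}^m\delta O\circ\Pi_n$, and $\sigma_N$ contains only $m\le N$. Hence

$$
\sigma_N[O]=\int d\Phi_0\,\bar B_0\,O+\sum_{n=1}^N\int d\Phi_n\,\bar B_n\,\delta O .
\tag{2.7}
$$

We need two bounds, each meant for every perturbative coefficient. The first expresses that the singularities are logarithmic:

$$
\int_{\tau_n>t}d\Phi_n\,|\bar B_n|\le C\left(1+|\ln t|\right)^p .
\tag{2.8}
$$

The second defines the observables we consider. We call a bounded, flavour-blind $O$ *safe* if, for some $b>0$,

$$
\int d\Phi_n\,|\bar B_n|\;\tau_n^{-b}\,|\delta O|<\infty,\qquad 1\le n\le N .
\tag{2.9}
$$

This is ordinary infrared safety with power-suppressed corrections. By (A2), both bounds survive extra powers of kinematic logarithms. They also survive replacing the PDFs or $D_c$ by their scale derivatives.

For a smooth infrared-safe observable, part (ii) of the Lemma and (A2) give $\delta O=O(t_n^{b})$. The region $\tau_n\ll t_n$ is power suppressed, because $\bar B_n$ has no singularity there. Such an observable therefore obeys eq. (2.9), after reducing $b$ if necessary.

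Isolation cuts are safe as well. A step with small $t_n$ changes the energy in a fixed cone by $O(\sqrt{t_n})$, so $\delta O$ is non-zero only in a layer of power-suppressed weight around the cut. A smooth cone rejects every remnant. It is sensitive to a soft parton only within an angle that shrinks as a power of its energy, so the estimate in part (iii) applies. Hybrid isolation is the product of these two cuts.

Finally, the fixed-order cross section for exactly $n$ partons at resolution $t$ is

$$
\Sigma_n(\Phi_n;t)=\bar B_n(\Phi_n)-\int_{\pi\Phi_{n+1}=\Phi_n}\bar B_{n+1}\,\theta(t_{n+1}-t).
\tag{2.10}
$$

The integral runs over the children of $\Phi_n$, with the measure $d\Phi_{n+1}/d\Phi_n$.

### 2.4 The Sudakov reweighting procedure

Let $B_n=\sum_fB_n^f$ be the tree-level cross section, including PDFs and $D_c$, split into flavour channels $f$. It is proportional to $\alpha_s^m$, with $m=n$ for $\zeta=0$ and $m=n+1$ for $\zeta>0$. Its coloured legs are the two incoming partons, the $k_i$ and, for $\zeta>0$, the parent $c$. We define

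$$
\Gamma_f(q^2)=\frac{\alpha_s(q^2)}{2\pi}\Big[-2\sum_{i<j}\langle T_i\cdot T_j\rangle_f\ln\frac{s_{ij}}{q^2}-\sum_i\gamma_i+m\gamma_g-2C_c\ln R\Big].
\tag{2.11}
$$

Here $s_{ij}=2p_i\cdot p_j$, $\gamma_q=3C_F/2$ and $\gamma_g=(11C_A-2n_f)/6$. The brackets $\langle\cdot\rangle_f$ denote the tree-level colour average, $C_i=T_i^2$ and $R=\min(1,\zeta)$. The last term is absent for $\zeta=0$. Equation (2.11) is derived in Sect. 3.1.

For the two Born configurations, the square bracket in eq. (2.11) is

$$
\zeta=0:\quad 2C_F\ln\frac{\hat s}{q^2}-3C_F,
$$

$$
\zeta>0:\quad (2C_F-C_A)\ln\frac{s_{q\bar q}}{q^2}+C_A\ln\frac{s_{qg}\,s_{\bar qg}}{q^4}-3C_F-2C_c\ln R ,
$$

where $q$ and $\bar q$ label the two fermion legs, incoming or outgoing.

Let $\rho_f=|B_n^f|/\sum_{f'}|B_n^{f'}|$, evaluated at $\mu^2=\tau_n$ without the generation cut. We treat the $\rho_f$ as fixed numbers. The Sudakov factor of a state is defined recursively, with $E_{-1}=1$:

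$$
E_n(\Phi_n;t)=E_{n-1}(\pi\Phi_n;t_n)\sum_f\rho_f\exp\left[-\int_{\min(t,\tau_n)}^{\tau_n}\frac{dq^2}{q^2}\,\Gamma_f(q^2)\right].
$$

For any fixed-order quantity $X$ attached to $\Phi_n$, we define its improved version

$$
\mathcal I_t[X]=E_n(\Phi_n;t)\left[\frac{X}{E_n(\Phi_n;t)}\right]_N,\qquad \mu^2=\min(t,\tau_n).
\tag{2.12}
$$

The bracket is expanded with $\alpha_s$, the PDFs and $D_c$ all at the scale $\mu$, and is truncated at degree $N$. For $N=2$, write $E_n=1+\alpha_se_1+\alpha_s^2e_2+\dots$ and split $X=X_0+X_1+X_2$ by degree. Then

$$
\mathcal I_t[X]=E_n\Big\{X_0+X_1+X_2-\alpha_se_1(X_0+X_1)+\alpha_s^2(e_1^2-e_2)X_0\Big\}.
$$

The generator uses three weights:

$$
W_n=\mathcal I_\infty[\bar B_n],\qquad s_n(t)=\mathcal I_t[\Sigma_n(t)],\qquad r_n(t)=\frac{\partial}{\partial\ln t'}\,\mathcal I_{t'}[\Sigma_n(t)]\Big|_{t'=t}.
\tag{2.13}
$$

They are the inclusive weight, the exclusive weight and a remainder, which vanishes for $t>\tau_n$. The remainder corresponds to the third-order term kept in MiNNLO$_{\rm PS}$ [16].

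Apart from the bounded fractions $\rho_f$, these weights are linear in $\alpha$ and $D_c$. They remain well defined where $D_c$ is negative and at the radiation zero of the Born amplitude.

A child with $t_{n+1}=t$ has $E_{n+1}(\infty)=E_n(t)$ and $\tau_{n+1}=\min(t,\tau_n)$. The operation $\mathcal I_\infty$ on the child is therefore the operation $\mathcal I_t$ on its parent. Differentiating $s_n$ and using eq. (2.10) gives

$$
\frac{\partial s_n}{\partial\ln t}=r_n(t)+\int_{\pi\Phi_{n+1}=\Phi_n}W_{n+1}\,\delta(\ln t-\ln t_{n+1}).
$$

Since $s_n(\infty)=W_n$, integrating down to the shower cutoff $t_0$ yields the exact unitarity relation

$$
W_n=s_n(t_0)+\int_{t_0}^{\tau_n}\frac{dt}{t}\,r_n(t)+\int_{\pi\Phi_{n+1}=\Phi_n}W_{n+1}\,\theta(t_{n+1}-t_0).
\tag{2.14}
$$

### 2.5 Interface to a shower generator

Let $S_tO$ be the average of $O$ after a shower started at the scale $t$. Let $\hat S_tO$ be the same average when a QCD branching is first forced at $t$, if phase space allows one. The generator is

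$$
\boxed{\;\sigma_{\rm gen}[O]=\sum_{n=0}^{N-1}\int_{\tau_n>t_0}\!d\Phi_n\left\{s_n(t_0)\,O+\int_{t_0}^{\tau_n}\frac{dt}{t}\,r_n(t)\,\hat S_tO\right\}+\int_{\tau_N>t_0}\!d\Phi_N\,W_N\,S_{\tau_N}O\;}
\tag{2.15}
$$

At NNLO it produces three classes of events:

1. Events with zero or one parton and weight $s_n(t_0)$. They are passed directly to hadronization.
2. Events with zero or one parton, a scale $t$ and weight $r_n(t)$. They branch at $t$ and are then showered.
3. Events with two partons and weight $W_2$. They are showered from $\tau_2$.

Flavours and colour flows are assigned in proportion to the absolute tree-level weights. For $\zeta>0$ the remnant carries the flavour and colour of $c$. Every event contains the photon, whereas in the C scheme of ref. [9] most $W$+jet events do not.

We require the following of the shower.

**(A3) Shower.** The operators $S_t$ and $\hat S_t$ conserve probability. They are infrared safe, in that $(S_t-1)O$ and $(\hat S_t-1)O$ are $O(t^b)$ on average for safe $O$. On the support of $W_N$, the operator $S_t-1$ has degree at least one.

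An ordinary $p_T$-ordered QCD shower meets these conditions if it treats the remnant as a parton. A better choice for the photon leg is given in Sect. 3.3.

### 2.6 Accuracy of the generator

**Theorem.** Assume (A1)–(A3), and let $\kappa=0$ or $1$. For every safe observable,

$$
\sigma_{\rm gen}[O]=\sigma_N[O]+(\text{terms of degree}\ge N+1)+O(t_0^b),
\tag{2.16}
$$

and the coefficients of the higher-degree terms remain finite as $t_0\to0$.

For $N=2$, the generator thus reproduces all direct terms through $\alpha\alpha_s^2$ and all fragmentation terms through $D\,\alpha_s^{2+\kappa}$. This holds for each isolation criterion of Sect. 2.3 and without isolation. Observables that require one or two jets are accurate at NLO and LO, respectively.

*Proof.* We first show that $\mathcal I_t[X]-X$ has degree greater than $N$, for $X=\bar B_n$ or $\Sigma_n$. The factor $E_n$ is a series in $\alpha_s$ starting with one. Multiplying the truncated ratio in eq. (2.12) by $E_n$ therefore returns $X$ at the scale $\mu$, up to terms of degree greater than $N$. By (A1), changing $\mu$ to $Q$ again adds only such terms.

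Each additional term is a coefficient of $X$ times logarithms, possibly with PDFs or $D_c$ replaced by their scale derivatives. The statement holds for every value of the subscript of $\mathcal I$, so it also holds for the derivative with respect to that subscript. Consequently, $W_n-\bar B_n$ and $r_n$ have degree greater than $N$. Moreover, $W_0=\bar B_0$ exactly.

Next we eliminate $s_n(t_0)$ from eq. (2.15) using eq. (2.14). The children with $t_{n+1}>t_0$ of states with $\tau_n>t_0$ are exactly the states with $\tau_{n+1}>t_0$. Each $W_n$ with $n\ge1$ then appears once multiplying $O$ and once multiplying $-O\circ\pi$. Subtracting eq. (2.7) gives the identity

$$
\begin{aligned}
\sigma_{\rm gen}[O]-\sigma_N[O]={}&\sum_{n=1}^N\int_{\tau_n>t_0}d\Phi_n\,(W_n-\bar B_n)\,\delta O\\
&+\sum_{n=0}^{N-1}\int_{\tau_n>t_0}d\Phi_n\int_{t_0}^{\tau_n}\frac{dt}{t}\,r_n(t)\,(\hat S_t-1)O\\
&+\int_{\tau_N>t_0}d\Phi_N\,W_N\,(S_{\tau_N}-1)O\\
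&-\sum_{n=1}^N\int_{\tau_n<t_0}d\Phi_n\,\bar B_n\,\delta O .
\end{aligned}
\tag{2.17}
$$

We bound the four lines in turn.

- The first has degree greater than $N$. Its coefficients converge as $t_0\to0$ by eq. (2.9).
- The second has degree greater than $N$ because $r_n$ does. By eqs. (2.8) and (2.10), the integral of $|r_n(t)|$ over states with $\tau_n>t$ grows at most as a power of $\ln t$. By (A3) it is multiplied by $O(t^b)$, so the $t$ integral converges.
- In the third, $W_N$ has degree at least $N$, since it describes $N$ partons. The factor $S-1$ supplies one more degree. Convergence follows from eq. (2.8) and (A3).
- The fourth is $O(t_0^b)$ by eq. (2.9). ∎

Every higher-order term in eq. (2.17) is weighted by a positive power of the resolution scale. The Sudakov region therefore cannot promote it to a lower, half-integer order in $\alpha_s$, as can happen in MiNLO [15]. The proof uses only $E_n=1+O(\alpha_s)$ with logarithmic coefficients. The specific choice (2.11) serves the purpose described next.

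## 3 Analytic results

### 3.1 Cancellation of the one-emission logarithms

We show that, at fixed $\Phi_n$ and for $t\ll\tau_n$,

$$
\int_{\pi\Phi_{n+1}=\Phi_n}B_{n+1}\,\delta(\ln t-\ln t_{n+1})=\sum_f\Gamma_f(t)\,B_n^f+\frac{dB_n}{d\ln\mu^2}+O(t^b).
\tag{3.1}
$$

The derivative acts on $\alpha_s$, the PDFs and $D_c$ through their lowest-order evolution equations, including the inhomogeneous term of eq. (2.1). The derivation follows the usual treatment of event shapes [23], with an additional photon leg. We separate the emissions at a small energy fraction $\delta$.

Below $\delta$ only soft gluons contribute. In its own frame, a dipole $(i,j)$ radiates with density

$$
-2\,T_i\cdot T_j\,\frac{\alpha_s}{2\pi}\,\frac{dk_\perp^2}{k_\perp^2}\,dY\,\frac{d\phi}{2\pi},
$$

where $Y$ is the gluon rapidity. For $\zeta>0$, all distances in eq. (2.4) are quadratic in the soft gluon's energy. For $\zeta=0$, the region where $d_{i\gamma}$ is the smallest distance is power suppressed. Thus $dk_\perp^2/k_\perp^2=dt/t$ at fixed direction, and only the length of the $Y$ range is needed.

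This range ends in the two collinear regions. There the gluon carries a fraction $k_\perp e^{\pm Y}/\sqrt{s_{ij}}$ of the leg's momentum, and $k_\perp=\xi_i\sqrt t$. We have $\xi_i=R$ on the photon leg and $\xi_i=1$ on the others. The length is therefore $\ln[\delta^2s_{ij}/(\xi_i\xi_jt)]$. Using $\sum_{j\ne i}T_i\cdot T_j=-C_i$, the soft contribution relative to $B_n^f$ is

$$
\frac{\alpha_s}{2\pi}\Big[-2\sum_{i<j}\langle T_i\cdot T_j\rangle_f\ln\frac{s_{ij}}{t}+2\sum_iC_i\ln\delta-2C_c\ln R\Big].
\tag{3.2}
$$

Above $\delta$ the emission is collinear to one leg, with measure $dt/t$. An ordinary final-state leg gives $-(\alpha_s/2\pi)(\gamma_i+2C_i\ln\delta)$. An incoming leg gives the same term plus the DGLAP derivative of its PDF.

On the photon leg, let $c$ branch into $c'$ with fraction $y$, and let $c'$ fragment with fraction $z'=z/y$. The clustering adds $\lambda=(1-y)/z$ to the remnant, so the parent has

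$$
\zeta=\frac1{z'}-1+\frac{1-y}{z}=\frac1z-1,
$$

as it should. Since $dz'=dz/y$, the contribution involves

$$
\sum_{c'}\int_z^{1-\delta}\frac{dy}{y}\,\hat P_{c'c}(y)\,D_{c'}\!\left(\frac zy\right)=\sum_{c'}(P_{c'c}\otimes D_{c'})(z)-(\gamma_c+2C_c\ln\delta)\,D_c(z),
\tag{3.3}
$$

where $\hat P$ is the unregularized kernel and terms vanishing with $\delta$ are dropped. Direct events with a quark collinear to the photon project onto the same parent and add $\alpha e_c^2P(z)/2\pi$. Together with the convolution in eq. (3.3), this completes the right-hand side of eq. (2.1).

In the sum, $\ln\delta$ cancels. The term $m\gamma_g$ in eq. (2.11) compensates the running of $\alpha_s^m$ in $dB_n/d\ln\mu^2$. This proves eq. (3.1).

The left-hand side of eq. (3.1) is the lowest-order value of $\partial\Sigma_n/\partial\ln t$. The two terms on the right are exactly what dividing by $E_n$ and setting $\mu^2=t$ remove. For non-negative tree-level weights, the corrections of relative order $\alpha_s$ and $\alpha/D$ in the bracket of $s_n(t)$ therefore tend to constants as $t\to0$.

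### 3.2 Comparison to the narrow-cone cross section and to shower-modelled fragmentation

Consider a quark of transverse momentum $p_T$ recoiling against the $W$. In $4-2\epsilon$ dimensions, its collinear photon yield is proportional to $dk_\perp^2\,(k_\perp^2)^{-1-\epsilon}\,[P(z)-\epsilon z]$. Integrating up to $k_\perp^2=K$ and subtracting the $\overline{\rm MS}$ pole gives

$$
D_q(z,\mu^2)+\frac{\alpha e_q^2}{2\pi}\left[P(z)\ln\frac{K}{\mu^2}+z\right].
\tag{3.4}
$$

Here $k_\perp=z(1-z)p_T\Delta R$, so eq. (2.4) gives $k_\perp^2=z^2R^2t_1$. The exclusive weight $s_0(t_0)$ therefore contains the $Wq$ cross section times

$$
D_q(z,t_0)+\frac{\alpha e_q^2}{2\pi}\left[P(z)\ln(z^2R^2)+z\right].
$$

The resolved events add $(\alpha e_q^2/2\pi)P(z)\,dt_1/t_1$. In a narrow isolation cone of radius $R_0$, they extend from $t_0$ to $(1-z)^2p_T^2R_0^2/R^2$. The total yield in the cone is

$$
D_q(z,t_0)+\frac{\alpha e_q^2}{2\pi}\left[P(z)\ln\frac{(1-z)^2p_{T\gamma}^2R_0^2}{t_0}+z\right].
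\tag{3.5}
$$

This is the known cone fragmentation function [24]. By eq. (2.1) it is independent of $t_0$ at this order, as the Theorem requires.

In a scheme such as that of ref. [9], photons are radiated above a cutoff $k_\perp=Q_\gamma$ and not below it. The yield is then only the logarithm in eq. (3.5), with $t_0\to Q_\gamma^2$. With the isolation $E_T^{\rm had}<\epsilon_h\,p_{T\gamma}$, that scheme falls short of the factorized cross section by

$$
\sum_q\int_{1/(1+\epsilon_h)}^1dz\left[D_q(z,Q_\gamma^2)+\frac{\alpha e_q^2}{2\pi}\,z\right]d\sigma_{Wq}(p_\gamma/z).
\tag{3.6}
$$

This difference is of order $\alpha\alpha_s$, the order of the NLO correction, and it depends logarithmically on $Q_\gamma$. It may be small for a well-tuned cutoff, but upgrading the direct component to NNLO does not remove it. Equation (2.15) has no such term through NNLO.

### 3.3 Resummation of fragmentation by the shower

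The analogy with a beam suggests evolving the photon leg with ratios of fragmentation functions, as in backward evolution [25]. Such ratios have been used for tagged final-state partons [26], and a shower consistent with hadron fragmentation functions is proposed as future work in ref. [27]. For photons there is one additional branching. Assuming $D_c>0$, we take the rates per unit $\ln t$ to be

$$
(c,z)\to(c',z/y):\quad\frac{\alpha_s}{2\pi}\frac{dy}{y}\,\hat P_{c'c}(y)\,\frac{D_{c'}(z/y,t)}{D_c(z,t)},\qquad\qquad (q,z)\to\gamma:\quad\frac{\alpha e_q^2}{2\pi}\frac{P(z)}{D_q(z,t)} .
\tag{3.7}
$$

The first branching emits a parton from the remnant. The second turns the whole remnant into a resolved quark and sets $\zeta=0$.

These rates are compatible with (A3). For $\kappa=1$ both have degree one. For $\kappa=0$ the second has degree zero, but $W_N$ then vanishes for $\zeta>0$, because such states have degree $N+1$.

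Suppose that $D_c$ obeys eq. (2.1). By eq. (3.3), the total rate is

$$
\frac{\partial\ln D_c}{\partial\ln t}+\frac{\alpha_s}{2\pi}\,\omega_c,\qquad \omega_c=-\gamma_c-2C_c\ln\delta .
$$

The probability of no branching between $t'$ and $t<t'$ is therefore

$$
\frac{D_c(z,t)}{D_c(z,t')}\,\Delta_c(t',t),\qquad \Delta_c(t',t)=\exp\left[-\int_t^{t'}\frac{dq^2}{q^2}\,\frac{\alpha_s}{2\pi}\,\omega_c\right].
\tag{3.8}
$$

Multiply the initial factor $D_c$ in the event weight by eqs. (3.7) and (3.8) along any history. All intermediate fragmentation functions cancel. What remains is a product of factors $\Delta$ and QCD splitting kernels. It ends either with $D(z,t_0)$ or with the photon emission $\alpha e_q^2P(z)/2\pi$.

This is the weight of the same history in a forward collinear QCD+QED shower, taken at first order in $\alpha$ and completed by the fragmentation function at the cutoff. The rates (3.7) thus resum the leading fragmentation logarithms while keeping the photon in every event.

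By Sect. 3.1, the lowest-order ratio $W_{n+1}/s_n$ reduces on the photon leg to the flavour average of the same rates. If $D_c$ evolves with higher-order kernels, the shower is still unitary and the Theorem is unaffected.

## 4 Conclusions

We have given an NNLO+PS matching formula for $W\gamma$ production that includes photon fragmentation. Under the standard assumptions (A1)–(A3), it reproduces the NNLO cross section for every safe observable, with any of the usual isolation criteria or with none. Compared with ref. [9], it gains one order in the direct component and replaces the shower model of fragmentation by the factorized result, at NLO or NNLO. Compared with existing NNLO+PS generators [12–14], it adds fragmentation and makes fixed-cone predictions possible.

The proof uses only that the $\ell\nu$ system is colourless, so it applies equally to $Z\gamma$ production. Setting $\alpha=0$ and $\kappa=1$ gives NNLO+PS matching for a vector boson with an identified hadron.

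The result has three limitations. First, it has not been implemented, and its fixed-order input for $W\gamma$ still has to be assembled from the ingredients of refs. [4, 5, 8]. Second, the weights need not be positive, and we have not studied the sampling efficiency. Third, we claim no logarithmic accuracy for the complete generator beyond the results of Sects. 3.1 and 3.3.
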